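# Rigidity under a weighted Poincaré inequality without decay estimates

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the splitting theorem of Li and Wang for complete manifolds with a weighted Poincaré inequality and two nonparabolic ends. In dimension at least four, the proof needs neither their growth condition on the weight nor the completeness of the associated conformal metric. We also reprove their three-dimensional theorem. One clause of their statements, a positive lower bound for the weight at infinity, is false in general, and we determine exactly when it holds.

**Table of Contents**

§0 Introduction
§1 Weighted Poincaré Inequality and Subsolutions
§2 Bochner Formula and Metric Rigidity
§3 Nonparabolic Ends
§4 Dimension Three
§5 The Weight on a Warped Product

## §0 Introduction

A Poincaré inequality can compensate for negative Ricci curvature when one counts the ends of a complete manifold. Li and Wang [L-W] developed this principle for curvature bounds that vary from point to point. The purpose of this paper is to derive their main theorem from a single Caccioppoli inequality. Throughout, $M^n$ is complete, connected and noncompact, $n\ge3$, and $\rho\ge0$ is a continuous function on $M$.

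**Definition 0.1.** The *weighted Poincaré inequality* with weight $\rho$ is the condition
$$
\int_M\rho\,\phi^2\le\int_M|\nabla\phi|^2\qquad\text{for all }\phi\in C_c^\infty(M).\tag{0.1}
$$

**Definition 0.2.** Let $r_\rho$ be the distance from a fixed point $p$ with respect to $\rho\,ds_M^2$, and put $B_\rho(R)=\{r_\rho<R\}$. *Property* $(\mathcal P_\rho)$ means that (0.1) holds and that $\rho\,ds_M^2$ is complete, in the sense that each $B_\rho(R)$ is relatively compact. We write $S(R)=\sup_{B_\rho(R)}\sqrt\rho$.

After two preparatory lemmas in §1 and §2, we prove the following theorem in §3.

**Theorem A.** *Let $n\ge4$. Suppose that (0.1) holds and that*
$$
\operatorname{Ric}_M\ge-\frac{n-1}{n-2}\,\rho.\tag{0.2}
$$
*Then either*

1. *$M$ has at most one nonparabolic end, and exactly one if $\rho\not\equiv0$; or*
2. *$M$ has two nonparabolic ends, and there are a compact manifold $N$ and a positive function $\eta$ such that*
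$$
M=\mathbb R\times N,\qquad ds_M^2=dt^2+\eta^2(t)\,ds_N^2,\qquad\rho=(n-2)\,\eta''\eta^{-1}.\tag{0.3}
$$

Li and Wang [L-W, Theorems A and 5.2] assume in addition property $(\mathcal P_\rho)$ and $\liminf_{R\to\infty}S(R)\exp(-\frac{n-3}{n-2}R)=0$. Their proof constructs cut-off functions from a sharp decay estimate for harmonic functions, a flux identity on noncompact level sets, and the Cheng–Yau gradient estimate. We use none of the three.

We start, as they do, with a harmonic function $0<f<1$ that separates two ends. The function $g=|\nabla f|^{\frac{n-2}{n-1}}$ is a subsolution of $\Delta+\rho$, and one has to show that it is a solution. This would be routine if $g$ were in $L^2$. The new step is to compare $g$ with
$$
k=\big(f(1-f)\big)^{3/4}.
$$
For every $\epsilon>0$, the function $(g-\epsilon k)_+$ does belong to $L^2$. Subtracting $\epsilon k$ costs only $O(\epsilon^2)$ in the Caccioppoli inequality, because $k$ has finite energy. Both facts reduce to the convergence of an integral over $(0,1)$.

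In §4, the same Caccioppoli inequality gives a short proof of the splitting in [L-W, Theorem B], which includes the case $n=3$ of [L-W, Theorem 5.2].

**Theorem B.** *Let $M^3$ have property $(\mathcal P_\rho)$ with $\rho\not\equiv0$. Suppose that $\operatorname{Ric}_M\ge-2\rho$ and $\liminf_{R\to\infty}S(R)/R=0$. Then either $M$ has only one end, or $M$ has the form (0.3) with $N$ compact and at least one of its two ends is nonparabolic.*

Theorems A and B of [L-W] also assert that $\liminf\rho>0$ along each nonparabolic end of (0.3). **This clause is false as stated, so we prove a corrected form.** Mannella and Pozzetta [M-P, §5.3] observed the failure for $n=3$, and an example of the same kind works in every dimension. In §5 we show that the clause holds precisely when $\eta'$ is unbounded on the end. This is always the case unless $N$ has positive Ricci curvature.

Let us describe the related work.

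- Cheng and Zhou [C-Z] adapted the proof in [L-W] so that different weights may be used for the curvature bound and for the conformal metric. They still require a growth condition.
- Antonelli, Pozzetta and Xu [A-P-X], and Catino, Mari, Mastrolia and Roncoroni [C-M-M-R], proved a product splitting when the coefficient in (0.2) is less than $\frac4{n-1}$.
- Sun, Wang and Zhu [S-W-Z] treat the coefficient $\frac{n-1}{n-2}$ with weighted Busemann functions. They do not assume nonparabolicity, but require $w^{-2(n-3)/(n-2)}ds_M^2$ to be complete for a positive supersolution $w$.
- For $n=3$, both [S-W-Z] and [M-P], the latter using $\mu$-bubbles, obtain the splitting with no growth or conformal completeness assumption. Only the proof of Theorem B is therefore new.

We are not aware of an earlier proof of Theorem A in the generality above.

Several of our tools are classical. Dividing a subsolution by a positive solution and then arguing as in Yau's Liouville theorem [Y2] is a familiar method; see [B-C-N], [P-R-S], and the related comparison theorem of Pinchover [P]. The improved Bochner formula goes back to Yau [Y1]. Its equality case is [L-W, Lemma 4.1], which we reprove in the form we need.

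## §1 Weighted Poincaré Inequality and Subsolutions

In this section we assume (0.1) and derive the one integral estimate of the paper.

On a connected noncompact manifold, (0.1) implies that there is a positive function $w\in C^1(M)$ satisfying
$$
\Delta w+\rho w=0
$$
weakly. See [FC-S], and [P-R-S, Lemma 3.10] for locally bounded potentials. We fix such a $w$.

Let $b$ be a Lipschitz function of compact support, and let $a$ be Lipschitz near the support of $b$. Integrating the pointwise identity
$$
w^2\langle\nabla(a/w),\nabla(b/w)\rangle=\langle\nabla a,\nabla b\rangle-\langle\nabla w,\nabla(ab/w)\rangle
$$
gives
$$
\int_Mw^2\langle\nabla(a/w),\nabla(b/w)\rangle=\int_M\big(\langle\nabla a,\nabla b\rangle-\rho\,ab\big).\tag{1.1}
$$
Since $\rho\ge0$, it follows that
$$
\int_Mw^2|\nabla(b/w)|^2\le\int_M|\nabla b|^2.\tag{1.2}
$$

**Lemma 1.1.** *Let $g\ge0$ be continuous on $M$. Assume that $g$ is smooth and satisfies $\Delta g+\rho g\ge0$ on $\{g>0\}$, and set $u=g/w$. Then, for every positive $k\in C^1(M)$ and every Lipschitz function $\phi\ge0$ of compact support,*
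$$
\int_{\{g>k\}}\phi^2w^2|\nabla u|^2\le2\int_M\phi^2w^2|\nabla(k/w)|^2+8\int_M|\nabla\phi|^2(g-k)_+^2.
$$

*Proof.* Put $\kappa=k/w$ and $\xi=\phi^2(u-\kappa)_+$. Because $k>0$, the function $\xi$ is Lipschitz with compact support in $\{g>0\}$. By (1.1) with $a=g$ and $b=w\xi$,
$$
\int_Mw^2\langle\nabla u,\nabla\xi\rangle=-\int_Mw\,\xi\,(\Delta g+\rho g)\le0.
$$
Expanding $\nabla\xi$, we obtain
$$
\int_{\{g>k\}}\phi^2w^2|\nabla u|^2\le\int_{\{g>k\}}\phi\,w|\nabla u|\,\big(\phi\,w|\nabla\kappa|+2(g-k)|\nabla\phi|\big).
$$
The lemma follows from the Schwarz inequality. ∎

## §2 Bochner Formula and Metric Rigidity

In this section we reduce the splitting to the statement that $g/w$ is constant.

**Lemma 2.1.** *Assume (0.1) and (0.2). Let $f$ be a nonconstant harmonic function on $M$, and set $g=|\nabla f|^{\frac{n-2}{n-1}}$. Then $\Delta g+\rho g\ge0$ on $\{g>0\}$. If moreover $\nabla(g/w)=0$ on $\{g>0\}$ and $M$ has more than one end, then $M$ has the form (0.3) with $N$ compact.*

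*Proof.* Write $\theta=\frac{n-2}{n-1}$ and $\sigma=|\nabla f|$. Where $\sigma>0$, choose an orthonormal frame with $e_1=\nabla f/\sigma$, and let $\alpha,\beta$ run from $2$ to $n$. Then $e_i\sigma=f_{1i}$, and the Bochner formula gives
$$
\Delta g=\theta g\,\sigma^{-2}\Big(|\nabla^2f|^2-\tfrac n{n-1}|\nabla\sigma|^2\Big)+\theta g\operatorname{Ric}_{11}.
$$
Using $\sum_\alpha f_{\alpha\alpha}=-f_{11}$, we rewrite this as
$$
\frac{\Delta g+\rho g}{\theta g}=\Big(\operatorname{Ric}_{11}+\frac\rho\theta\Big)+\frac\theta{\sigma^2}\sum_\alpha f_{1\alpha}^2+\frac1{\sigma^2}\sum_{\alpha,\beta}\Big(f_{\alpha\beta}+\frac{f_{11}}{n-1}\delta_{\alpha\beta}\Big)^2.\tag{2.1}
$$
All three terms on the right are nonnegative, which proves the first assertion.

Now suppose that $\nabla(g/w)=0$ on $\{g>0\}$. If $c>0$ is a value of $g/w$, then $\{g=cw\}$ is open and closed, so $g=cw$ on $M$. Thus $f$ has no critical points, and the three terms in (2.1) vanish everywhere.

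Call the components of the level sets of $f$ *leaves*. Since $f_{1\alpha}=0$, the function $\sigma$ is constant on each leaf and the form $\omega=df/\sigma$ is closed. The unit field $e_1$ has a complete flow $\Phi_t$. This flow preserves $\omega$, because $d\omega=0$ and $\omega(e_1)=1$, and so it permutes the leaves.

For a leaf $N$, the map $(t,x)\mapsto\Phi_t(x)$ from $\mathbb R\times N$ to $M$ is a local diffeomorphism. It is injective, since $f(\Phi_t(x))$ is independent of $x$ and strictly increasing in $t$. The images arising from different leaves are open, are equal or disjoint, and cover $M$. As $M$ is connected, the map is a diffeomorphism.

In these coordinates $\sigma=\sigma(t)$. The slices are orthogonal to $\partial_t=e_1$, and their second fundamental form is
$$
\frac{f_{\alpha\beta}}\sigma=-\frac{\sigma'}{(n-1)\sigma}\,\delta_{\alpha\beta}.
$$
Hence $ds_M^2=dt^2+\eta^2ds_N^2$ with $\eta=(\sigma/\sigma(0))^{-1/(n-1)}$. Comparing $\operatorname{Ric}_{11}=-(n-1)\eta''/\eta$ with $\operatorname{Ric}_{11}=-\rho/\theta$ gives $\rho=(n-2)\eta''/\eta$. Finally, $N$ is compact, for otherwise $\mathbb R\times N$ would have only one end. ∎

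## §3 Nonparabolic Ends

In this section we prove Theorem A. An *end* is an unbounded component of the complement of a compact smooth domain $\Omega_0$. We recall two standard facts (see [L-T]).

- A nonparabolic end $E$ carries a positive harmonic function $h_E$ with $h_E=1$ on $\partial E$ and $\inf h_E=0$.
- If $M$ carries a nonconstant positive superharmonic function, then it has a nonparabolic end.

When $\rho\not\equiv0$, the second fact applies to $w$, so $M$ has at least one nonparabolic end.

Let $E$ and $E'$ be distinct ends. Exhaust $M$ by connected compact smooth domains $\Omega_j$, $j\ge1$, each containing $\Omega_{j-1}$ in its interior. Following Li and Tam [L-T], let $f_j$ be the harmonic function on $\Omega_j$ with
$$
f_j=1\ \text{ on }\partial\Omega_j\cap E,\qquad f_j=0\ \text{ on }\partial\Omega_j\setminus E.
$$
Extended by its boundary values, $f_j$ is a competitor for $f_{j+1}$ in the Dirichlet principle. Hence the energies $D_j=\int_{\Omega_j}|\nabla f_j|^2$ are nonincreasing.

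For $H\in C^1[0,1]$ with $H(0)=0$, the divergence theorem gives
$$
\int_{\Omega_j}H'(f_j)|\nabla f_j|^2=H(1)\int_{\partial\Omega_j\cap E}\frac{\partial f_j}{\partial\nu}.
$$
Taking $H(t)=t$ shows that the boundary integral equals $D_j$. Thus $f_j$ pushes the measure $|\nabla f_j|^2\,dV$ forward to $D_j\,dt$. In other words,
$$
\int_{\Omega_j}h(f_j)|\nabla f_j|^2=D_j\int_0^1h(t)\,dt\tag{3.1}
$$
for every Borel function $h\ge0$.

*Proof of Theorem A.* Suppose that $E$ and $E'$ are both nonparabolic. A subsequence of $f_j$ converges smoothly on compact sets to a harmonic function $f$. By the maximum principle, $1-f_j\le h_E$ on $E\cap\Omega_j$ and $f_j\le h_{E'}$ on $E'\cap\Omega_j$. Hence $f$ is nonconstant and $0<f<1$. Set
$$
g=|\nabla f|^{\frac{n-2}{n-1}},\qquad u=g/w,\qquad k=K(f),\quad\text{where }K(t)=\big(t(1-t)\big)^{3/4}.
$$

We first estimate the energy of $k/w$. The functions $k_j=(K(f_j)-j^{-1})_+$, extended by zero, are Lipschitz with compact support. They converge to $k$ in $C^1$ on compact sets. By Fatou's lemma, (1.2) and (3.1),
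$$
\int_Mw^2|\nabla(k/w)|^2\le\liminf_{j\to\infty}\int_M|\nabla k_j|^2\le D_1\int_0^1(K')^2\,dt=:A.\tag{3.2}
$$
The constant $A$ is finite because $(K')^2\le(t(1-t))^{-1/2}$.

Next, fix $\epsilon>0$. On the set $\{g>\epsilon k\}$ we have
$$
g^2=|\nabla f|^2g^{-\frac2{n-2}}\le|\nabla f|^2(\epsilon k)^{-\frac2{n-2}}.
$$
By Fatou's lemma and (3.1) again,
$$
\int_M(g-\epsilon k)_+^2\le\epsilon^{-\frac2{n-2}}D_1\int_0^1\big(t(1-t)\big)^{-\frac3{2(n-2)}}\,dt<\infty,\tag{3.3}
$$
since $n\ge4$.

By Lemma 2.1, we may apply Lemma 1.1 to $g$, with $\epsilon k$ in place of $k$. Choose $0\le\phi\le1$ of compact support, with $\phi=1$ on the geodesic ball $B(R)$ of $ds_M^2$ and $|\nabla\phi|\le R^{-1}$. Then (3.2) gives
$$
\int_{\{g>\epsilon k\}\cap B(R)}w^2|\nabla u|^2\le2A\epsilon^2+\frac8{R^2}\int_M(g-\epsilon k)_+^2.
$$
By (3.3), the last term tends to $0$ as $R\to\infty$. Letting $\epsilon\to0$ afterwards, we find that $\nabla u=0$ on $\{g>0\}$. Lemma 2.1 now yields (0.3) with $N$ compact. In particular, $E$ and $E'$ are the only ends. ∎

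The exponent $\frac34$ can be replaced by any number in $(\frac12,\frac{n-2}2)$. This interval is empty when $n=3$, which is why that case is treated separately.

## §4 Dimension Three

In this section we prove Theorem B, handling a parabolic and a nonparabolic second end together. The product form of the cut-off is taken from [L-W]. We let its radial factor decrease over a range of length $R$ instead of $1$, so that (0.1) can replace their decay estimate.

We use the gradient estimate of Cheng and Yau [C-Y] in the following form. If $v>0$ is harmonic on $B(x,S^{-1})$ and $\operatorname{Ric}_M\ge-(n-1)S^2$ there, then $|\nabla v|(x)\le C(n)\,S\,v(x)$.

*Proof of Theorem B.* Suppose that $M$ has more than one end. Let $E'$ be a nonparabolic end, let $E$ be any other end, and construct $f_j$ as in §3. Put $T_j=1/f_j(p)$ and $F_j=T_jf_j$. By the Harnack inequality, along a subsequence $F_j$ converges smoothly on compact sets to a positive harmonic function $F$, and $T_j\to T\in[1,\infty]$.

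The maximum principle gives $F_j\le Ch_{E'}$ on $E'\cap\Omega_j$. Hence $F$ is nonconstant and $0<F<T$. Also $T_jD_j$ is bounded, since it equals the flux of $F_j$ through the fixed compact hypersurface $\partial E$. Set
$$
m_j=\min\{F_j,\,T_j-F_j\},\qquad m=\min\{F,\,T-F\}>0.
$$
By (3.1), we have $\int_{\Omega_j}h(m_j)|\nabla F_j|^2\le C\int_0^\infty h$ for $h\ge0$. If $\Psi\in C_c^\infty(0,\infty)$, then $\Psi(m_j)$ is Lipschitz with compact support, so it may be used in (0.1). Fatou's lemma therefore gives
$$
\int_Mh(m)|\nabla F|^2\le C\int_0^\infty h,\qquad\int_M\rho\,\Psi^2(m)\le C\int_0^\infty(\Psi')^2\tag{4.1}
$$
for all continuous $h\ge0$ and all such $\Psi$.

Let $R\ge1$ be so large that $S=S(3R)>0$. A curve of length less than $S^{-1}$ starting in $B_\rho(2R)$ cannot leave $B_\rho(3R)$, since its $\rho$-length up to the first exit would be less than $1$. Applying the gradient estimate to $F$, and to $T-F$ if $T<\infty$, we get
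$$
|\nabla F|\le CS\,m\qquad\text{on }B_\rho(2R).\tag{4.2}
$$

Fix $\zeta\in C_c^\infty(-2,2)$ with $0\le\zeta\le1$ and $\zeta=1$ on $[-1,1]$. Define
$$
\chi(s)=\zeta(R^{-1}\log s),\qquad\phi=\zeta(r_\rho/R)\,\chi(m).
$$
Then $\phi$ has compact support by property $(\mathcal P_\rho)$, and $\phi=1$ on any given compact set once $R$ is large. Direct computation gives
$$
\int_0^\infty\big((\sqrt s\,\chi)'\big)^2\,ds\le CR,\qquad\int_0^\infty s\,(\chi')^2\,ds\le CR^{-1}.
$$
Let $g=|\nabla F|^{1/2}$. Using (4.2), the inequality $|\nabla r_\rho|^2\le\rho$, and then (4.1), we obtain
$$
\int_M|\nabla\phi|^2g^2\le CS\Big(R^{-2}\int_M\rho\,m\,\chi^2(m)+\int_Mm\,\chi'(m)^2|\nabla F|^2\Big)\le C\,\frac{S(3R)}R.
$$
The right side tends to $0$ along a sequence $R_i\to\infty$. Lemma 1.1 with $k=\epsilon w$ now shows that $\nabla(g/w)=0$ on $\{g>\epsilon w\}$ for every $\epsilon>0$. Lemma 2.1 completes the proof. ∎

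## §5 The Weight on a Warped Product

It remains to examine the behavior of $\rho$ at infinity. Let $M$ have the form (0.3) with $N$ compact, and let $(n-2)\lambda$ be the minimum of $\operatorname{Ric}_N$ over unit vectors. For a unit vector $e$ of $N$, the Ricci curvature of $M$ in the direction $e$ is
$$
\eta^{-2}\operatorname{Ric}_N(e,e)-\eta''\eta^{-1}-(n-2)(\eta')^2\eta^{-2}.
$$
Moreover, $\partial_t$ is an eigenvector of $\operatorname{Ric}_M$ with eigenvalue $-\frac{n-1}{n-2}\rho$. Consequently (0.2) is equivalent to
$$
\frac{\eta''}\eta\ge q,\qquad\text{where }q=\frac{(\eta')^2-\lambda}{\eta^2}.\tag{5.1}
$$
The end $t\to+\infty$ is nonparabolic if and only if $\int^\infty\eta^{1-n}\,dt<\infty$.

**Proposition 5.1.** *Assume (0.2) and (0.3), with $N$ compact, and suppose that the end $t\to+\infty$ is nonparabolic. Then $L=\lim_{t\to\infty}\eta'(t)$ exists in $(0,\infty]$, and exactly one of the following holds:*

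1. *$L=\infty$ and $\liminf_{t\to\infty}\rho>0$;*
2. *$L^2\le\lambda$, so that $\operatorname{Ric}_N>0$, and $\liminf_{t\to\infty}\rho=0$.*

*Proof.* The function $\eta$ is convex because $\rho\ge0$, and it is unbounded as $t\to\infty$ by nonparabolicity. So $L$ exists and is positive. By (5.1), wherever $\eta'>0$ we have
$$
q'=\frac{2\eta'}\eta\Big(\frac{\eta''}\eta-q\Big)\ge0.
$$
If $L^2>\lambda$, choose $t_0$ with $\eta'(t_0)>0$ and $q(t_0)>0$. Then $\rho\ge(n-2)q\ge(n-2)q(t_0)>0$ for $t\ge t_0$.

If $L<\infty$, then $\int^\infty\rho\,\eta=(n-2)\int^\infty\eta''<\infty$. This forces $\liminf\rho=0$, and hence $L^2\le\lambda$ by the previous paragraph. ∎

The second alternative does occur under all the hypotheses of [L-W].

**Example 5.2** (compare [M-P, §5.3] for $n=3$). Let $N$ be the unit sphere, so that $\lambda=1$. Define an even function $\eta$ by $\eta(0)=1$, $\eta'(0)=0$ and
$$
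\eta''=\frac c{\tau\log^2\tau},\qquad\tau=\sqrt{t^2+4},
$$
where $c>0$ is chosen so that $\int_0^\infty\eta''=1$. Set $\rho=(n-2)\eta''/\eta$.

Since $|\eta'|<1$, inequality (5.1) holds, and so does (0.2). The function $w=\eta^{2-n}$ solves $\Delta w+\rho w=0$, so (0.1) follows from (1.1) with $a=b$. As $|t|\to\infty$,
$$
\eta\sim|t|,\qquad\sqrt\rho\sim\frac{\sqrt{(n-2)c}}{|t|\log|t|}.
$$
Thus both ends are nonparabolic, $\rho\,ds_M^2$ is complete, and $S(R)$ is bounded. Nevertheless $\rho\to0$ at infinity.

This case is excluded in the proof of [L-W, Theorem 6.3] by the final application of the Schwarz inequality. The factor $\int\eta^{-2}$ appearing there should be $\int\eta^{-1}$, which diverges.
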